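\documentclass[11pt]{article}

\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\title{Model category structures on simplicial objects\\ without smallness or extensivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{SATZ}{Theorem}[section]
\newtheorem{LEMMA}[SATZ]{Lemma}
\newtheorem{DEF}[SATZ]{Definition}
\newtheorem{PROP}[SATZ]{Proposition}
\newtheorem{KOR}[SATZ]{Corollary}
\theoremstyle{definition}
\newtheorem{BEISPIEL}[SATZ]{Example}
\newtheorem{BEM}[SATZ]{Remark}
\newtheoremstyle{bare}{}{}{\normalfont}{}{\bfseries}{}{.5em}{\thmnumber{#2}.}
\theoremstyle{bare}
\newtheorem{PAR}[SATZ]{}

\newcommand{\N}{\mathbb{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sS}{\mathcal{S}^{\Delta^{\mathrm{op}}}}
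\DeclareMathOperator{\Fib}{Fib}
\DeclareMathOperator{\Cof}{Cof}
\DeclareMathOperator{\Tfib}{Tfib}
\DeclareMathOperator{\Tcof}{Tcof}
\DeclareMathOperator{\Acof}{Acof}
\DeclareMathOperator{\Ex}{Ex}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\maketitle

\section*{Abstract}
Let $\cS$ be a category with finite limits and countable coproducts. We show that a weak factorization system on $\cS$ lifts to a right proper simplicial model category structure on simplicial objects if it is generated by \emph{piecewise small} projectives. The condition holds for every system of projective type on a countably extensive category, and it passes to diagram categories and to suitable categories of algebras. H\"ormann's split-projective structure and the effective model structure of Gambino, Henry, Sattler and Szumi\l{}o are special cases. If $\cS$ is finitely extensive, the condition is also necessary. We then construct a left proper split-projective structure on the simplicial objects in \emph{every} locally presentable category. In this generality the class of fibrations with non-fibrant target has to be reduced, as a counterexample shows.

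\tableofcontents

\section{Introduction}

A weak factorization system $(\cL,\cR)$ on a category $\cS$ determines cofibrations and Kan fibrations of simplicial objects in $\cS$, and one would like to know when these belong to a model category structure. Quillen \cite[II.4]{Qui67} proved that they do for the effective epimorphisms of a category with enough projectives, if either all simplicial objects are fibrant or $\cS$ is cocomplete with small projective generators. Versions for other projective classes are in \cite[Theorem 6.3]{CH02}, \cite{CC17} and \cite[Theorem 5.4]{Hor21}. The main theorem of H\"ormann \cite[Theorem 6.1]{Hor21} treats the case in which $\cR$ consists of the split epimorphisms, $\cS$ is extensive, and all objects are coproducts of $\N$-small ones. It includes the projective structure on diagrams. Independently, Gambino, Henry, Sattler and Szumi\l{}o \cite{GHSS22} obtained the structure for the split epimorphisms on every countably extensive category with finite limits, with no smallness assumption.

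In this article smallness and extensivity are replaced by a single weaker condition. Roughly, a projective object is \emph{piecewise small} if every morphism from it to the colimit of a chain of coproduct injections can be cut into countably many pieces, each of which factors through a finite stage. Theorem~\ref{MAIN} says that a system generated by such objects yields a right proper simplicial model category, and it describes the weak equivalences between arbitrary objects. It contains \cite[Theorems 5.4, 1.\ and 6.1]{Hor21} as well as the existence and right properness of the effective model structure. It goes beyond them in that it applies to \emph{every} system of projective type on a countably extensive category, to diagrams in an arbitrary extensive category with finite limits, and to non-extensive categories such as that of monoids in $k$-spaces. For finitely extensive $\cS$ the condition is necessary as well (Theorem~\ref{CONVERSE}). In particular, among finitely extensive categories with finite limits and countable coproducts, the hypothesis of \cite{GHSS22} is equivalent to the existence of the right proper structure. We do not claim necessity for general $\cS$, and Quillen's case in which every object is fibrant is not subsumed.

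Some hypothesis is needed. For semilattices the conclusion of Theorem~\ref{MAIN} fails for the split epimorphisms, and for semilattices with countable joins the two classes belong to no model category structure at all (Proposition~\ref{COUNTER}). The last section shows that, for locally presentable categories, the obstruction to existence lies only in the fibrations with non-fibrant target. For \emph{any} such category there is a left proper simplicial model category with the split-projective cofibrations and with the expected fibrant objects and fibrations between them (Theorem~\ref{PRESENTABLE}). The same holds for every accessible system in which all objects are projective, whether or not it is of projective type.

The proof of Theorem~\ref{MAIN} combines Kan's functor $\Ex$, used in this context by Quillen, with the local weak equivalences of simplicial presheaves \cite{Jar15}. Localization at coproduct covers already appears in \cite[Theorem 6.5]{Hor21}. Theorem~\ref{PRESENTABLE} takes its factorizations from \cite{GKR20} and \cite{Hen23}, and its weak equivalences are modelled on Dugger's hocolim-equivalences \cite{Dug01}. In such a setting the general theory of \cite{Hen23} provides semi-model structures, and model structures when all simplicial objects are cofibrant, as in Cisinski's case of the monomorphisms of a topos \cite{Cis02}. Our contribution there is the control of non-cofibrant objects.

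\section{Transport of weak factorization systems to simplicial objects}

This section recalls what we need from \cite[\S\S 2--4]{Hor21}.

\begin{PAR}
Throughout, $\cS$ is a locally small category with finite limits and countable coproducts, and $(\cL,\cR)$ is a weak factorization system on it. We write $1$ for the terminal object and $I\cdot A$ for the coproduct of copies of $A$ indexed by a set $I$.

The category $\cS$ is {\bf finitely} (resp.\ {\bf countably}) {\bf extensive} if finite (resp.\ countable) coproducts are disjoint and stable under pull-back. In either case the preimage of $C$ under $f\amalg g\colon A\amalg B\to C\amalg D$ is $A$. Moreover the summands of an object $P$ are classified by morphisms $P\to 1\amalg 1$, so up to isomorphism they form a set.
\end{PAR}

\begin{PAR}
An object $P$ is {\bf projective} if $\emptyset\to P$ is in $\cL$. A class of objects $\cP$ {\bf generates} the system if $\cR$ consists of those $f$ for which $\Hom(P,f)$ is surjective for all $P\in\cP$. If such a class exists, the system is {\bf of projective type}.

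Conversely, define $\cR$ in this way from a class $\cP$. Suppose that every object $Y$ receives a morphism $P\to Y$ in $\cR$ from a coproduct $P$ of objects of $\cP$. Then the factorizations $X\to X\amalg P\to Y$ show that $\cR$ is the right class of a weak factorization system. For $\cP$ the class of all objects we get the {\bf split system} $(\cL_{\mathrm{proj,split}},\cR_{\mathrm{proj,split}})$, whose right class consists of the split epimorphisms.
\end{PAR}

\begin{PAR}
For $X\in\sS$ and a countable simplicial set $K$ put $(K\otimes X)_m=K_m\cdot X_m$, and let $\Map(X,Y)_n=\Hom(\Delta_n\otimes X,Y)$. Objects $A$ of $\cS$ are regarded as constant simplicial objects, so that $\Map(A,X)_n=\Hom(A,X_n)$.

For finite $K$, the functor $A\mapsto\Hom(K,\Map(A,X))$ is represented by a finite limit $X(K)\in\cS$. The cotensor $X^K$ is given by $(X^K)_n=X(K\times\Delta_n)$. For $f\colon X\to Y$ and a simplicial subset $K\subset\Delta_n$ put
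\[ M_K(f):=X(K)\times_{Y(K)}Y_n . \]
For $i\colon A\to B$ we denote by $\boxdot\Map(i,f)$ the map
\[ \Map(B,X)\to\Map(A,X)\times_{\Map(A,Y)}\Map(B,Y). \]
Dually, $k\boxplus i$ denotes the push-out product of $i$ with a map $k$ of simplicial sets.
\end{PAR}

\begin{PAR}\label{CLASSES}
The class $\Fib_\cS$ consists of those $f$ for which $X_n\to M_K(f)$ is in $\cR$ for all horns $K=\Lambda_{n,k}$. The class $\Tfib_\cS$ is defined in the same way using $K=\partial\Delta_n$, $n\ge0$. By adjunction, $f$ is in $\Fib_\cS$ (resp.\ $\Tfib_\cS$) if and only if $\boxdot\Map(\lambda,f)$ is a Kan fibration (resp.\ a trivial Kan fibration) for all $\lambda\in\cL$. If $\cP$ generates the system, it is equivalent to require this of $\Map(P,f)$ for all $P\in\cP$. We call $X$ a {\bf Kan object} if $X\to1$ is in $\Fib_\cS$. The left lifting property defines the classes
\[ \Cof_\cS:={}^\Box\Tfib_\cS\ \supset\ \Tcof_\cS:={}^\Box\Fib_\cS . \]

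As in \cite{Hor21,GHSS22}, a model category is not required to have all finite colimits. For a simplicial model category we ask for tensors and cotensors with finite simplicial sets only. We say that $(\cL,\cR)$ {\bf lifts} to a model category structure if $\Cof_\cS$ and $\Fib_\cS$ are the cofibrations and fibrations of such a structure on $\sS$. It is then unique.
\end{PAR}

\begin{LEMMA}\label{SM7}
Let $p\colon X\to Y$ be in $\Fib_\cS$.
\begin{enumerate}
\item For an inclusion $k\colon K\to L$ of finite simplicial sets, the morphism $p^k\colon X^L\to X^K\times_{Y^K}Y^L$ is in $\Fib_\cS$. It is in $\Tfib_\cS$ if $k$ is anodyne or $p\in\Tfib_\cS$.
\item For $i\in\Cof_\cS$, the map $\boxdot\Map(i,p)$ is a Kan fibration. It is trivial if $i\in\Tcof_\cS$ or $p\in\Tfib_\cS$.
\end{enumerate}
\end{LEMMA}
\begin{proof}
Since $\boxdot\Map(\lambda,p^k)=(\boxdot\Map(\lambda,p))^k$, the first assertion reduces to simplicial sets. The second follows, because $k$ lifts against $\boxdot\Map(i,p)$ if and only if $i$ lifts against $p^k$.
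\end{proof}

\begin{LEMMA}[{cf.\ \cite[II.4]{Qui67}, \cite[Proposition 4.5]{Hor21}}]\label{REEDY}
The pair $(\Cof_\cS,\Tfib_\cS)$ is a weak factorization system if $(\cL,\cR)$ is of projective type or if $\cS$ has finite colimits. In the latter case $\Cof_\cS$ consists of the morphisms whose relative latching morphisms are in $\cL$.
\end{LEMMA}
\begin{proof}
With finite colimits this is the Reedy weak factorization system. In the projective case, start with $f^{(-1)}=f\colon X\to Y$. Given $f^{(n-1)}\colon X^{(n-1)}\to Y$, choose $P_n\to M_{\partial\Delta_n}(f^{(n-1)})$ in $\cR$ with $P_n$ projective. Obtain $X^{(n)}$ by attaching $\Delta_n\otimes P_n$ along $\partial\Delta_n\otimes P_n$. This push-out is degree-wise a finite coproduct and changes nothing in degrees below $n$. Hence the colimit $f^{(\infty)}\colon X^{(\infty)}\to Y$ exists, and $M_{\partial\Delta_n}(f^{(\infty)})=M_{\partial\Delta_n}(f^{(n-1)})$. The chosen morphism from $P_n$ factors through $X^{(\infty)}_n$, so $f^{(\infty)}\in\Tfib_\cS$. The morphism $X\to X^{(\infty)}$ is in $\Cof_\cS$ by construction.
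\end{proof}

\section{Piecewise small objects}

\begin{PAR}
A {\bf split chain} is a sequence $A_0\to A_1\to\cdots$ of split monomorphisms, each of which is a coproduct injection $A_{i-1}\to A_{i-1}\amalg B_i\cong A_i$ with $B_i$ projective. Its colimit $A_\infty=A_0\amalg\coprod_{i\geq 1} B_i$ exists. Composing retractions, one sees that each $A_i\to A_\infty$ is a split monomorphism.

A {\bf split family} is a countable family of morphisms $Q_j\to Q$ such that $\coprod_jQ_j\to Q$ has a section.
\end{PAR}

\begin{DEF}\label{PWS}
A projective object $P$ is {\bf piecewise small} if it belongs to a set of objects $\cQ$ with the following properties:
\begin{enumerate}
\item[(S1)] $P\amalg Q$ is projective for all $Q\in\cQ$.
\item[(S2)] Let $Q\in\cQ$ and let $u\colon Q\to A_\infty$ be a morphism to the colimit of a split chain. Then there is a split family $Q_j\to Q$ with $Q_j\in\cQ$ such that each $u|_{Q_j}$ factors through some $A_{i}$, where $i$ may depend on $j$.
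\end{enumerate}
\end{DEF}

The pieces $Q$ need not be projective themselves. This is essential in the second part of the next proposition.

\begin{PROP}\label{EXAMPLES}
\begin{enumerate}
\item An $\N$-small projective object is piecewise small.
\item If $\cS$ is countably extensive, then every projective object is piecewise small.
\end{enumerate}
\end{PROP}
\begin{proof}
1.\ Take $\cQ=\{P\}$.

2.\ Let $\cQ$ consist of the summands of $P$. If $P=Q\amalg Q'$, then $P\amalg Q$ is a retract of $P\amalg P=P\amalg Q\amalg Q'$, the retraction sending $Q'$ into the first summand. This gives (S1). For (S2), write $Q$ as the coproduct of the preimages of $A_0,B_1,B_2,\dots$
\end{proof}

\begin{PAR}\label{SITE}
For the rest of this section, let $(\cL,\cR)$ be generated by a class $\cP$ of piecewise small objects. For each $P\in\cP$ fix a set $\cQ_P$ as in Definition~\ref{PWS}, and view it as a small full subcategory of $\cS$. Call a sieve on $Q\in\cQ_P$ {\bf covering} if its pull-back along every morphism $Q'\to Q$ in $\cQ_P$ contains a split family.

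This is a Grothendieck topology. Maximal sieves cover, and stability under pull-back is part of the definition. Local character holds because, for split families $(Q_j\to Q')_j$ and $(Q_{jk}\to Q_j)_k$, the composites $Q_{jk}\to Q'$ form a split family.

Let $u\colon Q\to A_\infty$ be as in (S2). Applying (S2) to all restrictions of $u$, we find that
\begin{equation}\label{SIEVE}
\{\,g\colon Q'\to Q\mid ug\text{ factors through some }A_i\,\}\quad\text{is a covering sieve.}
\end{equation}
For $X\in\sS$, denote by $h_PX$ the simplicial presheaf $Q\mapsto\Map(Q,X)$ on $\cQ_P$.
\end{PAR}

\begin{PAR}
A map of simplicial presheaves on a small site is a {\bf local weak equivalence} if it induces isomorphisms on the sheaves associated with $\pi_0$ and with the homotopy groups at all local base points. We use the following standard facts (\cite[Chapter 4]{Jar15}, \cite{DI04}).
\begin{enumerate}
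\item[(L1)] Local weak equivalences satisfy 2-out-of-3 and are closed under retracts. They include the section-wise weak equivalences and the maps inverted by sheafification.
\item[(L2)] If a section-wise Kan fibration is a local weak equivalence, then every lifting problem against $\partial\Delta_n\to\Delta_n$ posed over an object $Q$ is solvable on each member of some covering sieve of $Q$.
\item[(L3)] Local weak equivalences are stable under pull-back along section-wise Kan fibrations.
\end{enumerate}
\end{PAR}

\begin{DEF}\label{DEFW}
An object $X\in\sS$ is {\bf $P$-inhabited} if there is a morphism $P\to X_0$. A morphism $f\colon X\to Y$ belongs to $\cW_\cS$ if $h_Pf$ is a local weak equivalence for every $P\in\cP$ for which $Y$ is $P$-inhabited.
\end{DEF}

\begin{LEMMA}\label{LEMMAW}
\begin{enumerate}
\item $\cW_\cS$ satisfies 2-out-of-3 and is closed under retracts.
\item $\Tfib_\cS=\Fib_\cS\cap\cW_\cS$.
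\item $\cW_\cS$ is stable under pull-back along morphisms in $\Fib_\cS$.
\end{enumerate}
\end{LEMMA}
\begin{proof}
Fix $P\in\cP$.

1.\ Let $f\colon X\to Y$ be in $\cW_\cS$ with $Y$ being $P$-inhabited. Since $h_Pf$ is locally surjective on $\pi_0$, there is a split family $Q_j\to P$ such that each $Q_j$ maps to $X_0$. We obtain $P\to\coprod Q_j\to X_0$. So for any morphism in $\cW_\cS$, the source is $P$-inhabited if and only if the target is. In a 2-out-of-3 situation, therefore, all three objects are $P$-inhabited or none is. Likewise an object is $P$-inhabited if and only if a given retract of it is. Now apply (L1).

Before continuing, observe that for $f\colon X\to Y$ with $P$-inhabited source, $\Map(Q,f)$ is a retract of $\Map(P,f)\times\Map(Q,f)=\Map(P\amalg Q,f)$. By (S1) this gives:
\begin{itemize}
\item[$(*)$] If $X$ is $P$-inhabited and $f\colon X\to Y$ is in $\Fib_\cS$ (resp.\ $\Tfib_\cS$), then $h_Pf$ is section-wise a Kan fibration (resp.\ a trivial Kan fibration).
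\end{itemize}

2.\ If $f\in\Tfib_\cS$ and $Y$ is $P$-inhabited, then so is $X$. Hence $f\in\cW_\cS$ by $(*)$.

Conversely let $f\in\Fib_\cS\cap\cW_\cS$, and let $u\colon P\to M_{\partial\Delta_n}(f)$ be given. Then $Y$, and thus $X$, is $P$-inhabited. By $(*)$ and (L2) there is a split family $Q_j\to P$ such that each $u|_{Q_j}$ lifts to $X_n$. The composite $P\to\coprod Q_j\to X_n$ lifts $u$.

3.\ Let $p\colon X\to Y$ be in $\Fib_\cS$ and $Y'\to Y$ in $\cW_\cS$. For the morphism $X\times_YY'\to X$ there is something to check only if $X$, and hence $Y$, is $P$-inhabited. As $h_P$ preserves pull-backs, $(*)$ and (L3) apply.
\end{proof}

Call a morphism $f$ of $\sS$ a {\bf global equivalence} if $\Map(A,f)$ is a weak equivalence of simplicial sets for every $A\in\cS$.

\begin{LEMMA}\label{CHAIN}
Let $X^{(0)}\to X^{(1)}\to\cdots$ be a sequence of global equivalences which is a split chain in each degree. Then the morphism from $X^{(0)}$ to the colimit $X^{(\infty)}$ is in $\cW_\cS$.
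\end{LEMMA}
\begin{proof}
Consider $h_PX^{(0)}\to\colim_ih_PX^{(i)}\to h_PX^{(\infty)}$. The first map is a section-wise weak equivalence. The second is injective, because each $X^{(i)}\to X^{(\infty)}$ is degree-wise a monomorphism, and it is locally surjective by \eqref{SIEVE}. So it is inverted by sheafification, and (L1) applies.
\end{proof}

\section{Model category structures on simplicial objects}

\begin{SATZ}\label{MAIN}
Let $\cS$ be a category with finite limits and countable coproducts, and let $(\cL,\cR)$ be a weak factorization system generated by a class of piecewise small objects. Then $\Cof_\cS$, $\Fib_\cS$ and the class $\cW_\cS$ of Definition~\ref{DEFW} form a right proper simplicial model category structure on $\sS$.

If $\cS$ has all coproducts, then for every small category $I$ there is a right proper simplicial model category structure on $(\sS)^I$ with point-wise fibrations and weak equivalences.
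\end{SATZ}

In particular $\cW_\cS$ does not depend on the choices made in \ref{SITE}. Together with Proposition~\ref{EXAMPLES} the theorem gives:

\begin{KOR}\label{KOREXT}
On a countably extensive category with finite limits, every weak factorization system of projective type lifts to a right proper simplicial model category structure.
\end{KOR}

\begin{BEISPIEL}
\begin{enumerate}
\item For the split system, Corollary~\ref{KOREXT} yields the effective model structure of \cite{GHSS22}, since the fibrations and trivial fibrations are the same.
\item Any set of topological spaces generates a system on the category of all topological spaces to which the corollary applies. No compactness or connectedness is needed.
\item In a Grothendieck topos with enough projectives take for $\cR$ the epimorphisms. We get a model category whose fibrations and trivial fibrations are exactly the local ones.

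Consider for instance sheaves on the Baire space $\N^\N$. Open subsets are projective, because their open covers have disjoint open refinements. Not every epimorphism splits, so \cite{GHSS22} does not apply to this system. Every non-initial sheaf is an infinite coproduct of non-initial sheaves, so there are no $\N$-small generators either.
\end{enumerate}
\end{BEISPIEL}

The proof of the theorem rests on the following lemma, which requires no compatibility between limits and coproducts in $\cS$.

\begin{LEMMA}\label{HORN}
Let $\iota\colon\Lambda\to\Delta_n$ be a horn inclusion and $B\in\cS$. Every push-out $j\colon X\to X'$ of $\Lambda\otimes B\to\Delta_n\otimes B$ is a global equivalence.
\end{LEMMA}
\begin{proof}
We use Kan's natural injective weak equivalences $e\colon K\to\Ex^mK$ and the fact that $\Ex^\infty K$ is a Kan complex \cite[III.4]{GJ99}. Putting $(\Ex X)_q=X(\operatorname{sd}\Delta_q)$ defines $\Ex$ and $e$ on $\sS$, in such a way that $\Map(A,\Ex X)=\Ex\Map(A,X)$ for all $A\in\cS$.

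Since $\iota$ is anodyne, $e\colon\Lambda\to\Ex^\infty\Lambda$ extends to a map $\varphi$ on $\Delta_n$. The maps $\Ex^\infty(\iota)\varphi$ and $e$ from $\Delta_n$ to $\Ex^\infty\Delta_n$ agree on $\Lambda$, so there is a homotopy $\eta$ between them relative to $\Lambda$. By finiteness there is an $m$ such that these data take the form
\[ \varphi\colon\Delta_n\to\Ex^m\Lambda,\qquad \eta\colon\Delta_n\times\Delta_1\to\Ex^m\Delta_n . \]

Let $a\colon\Lambda\to\Map(B,X)$ and $b\colon\Delta_n\to\Map(B,X')$ be given by the push-out square. The morphism $e\colon X\to\Ex^mX$ and the map $\Ex^m(a)\varphi\colon\Delta_n\to\Map(B,\Ex^mX)$ are compatible on $\Lambda$. They define $r\colon X'\to\Ex^mX$ with $rj=e$. In the same way, the constant homotopy on $X$ and the homotopy $\Ex^m(b)\eta$ define a morphism $X'\to(\Ex^mX')^{\Delta_1}$. It is a homotopy between $\Ex^m(j)r$ and $e$.

Thus $\Map(A,-)$ sends both $rj$ and $\Ex^m(j)r$ to weak equivalences. By 2-out-of-6 it sends $j$ to a weak equivalence.
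\end{proof}

\begin{PROP}\label{FACTOR}
Under the assumptions of Theorem~\ref{MAIN}, every morphism $f\colon X\to Y$ factors as $f=pj$, where $p\in\Fib_\cS$ and where $j\in\Tcof_\cS$ is the composite of a sequence as in Lemma~\ref{CHAIN}.
\end{PROP}
\begin{proof}
Choose a sequence of horns $\Lambda^{(i)}\subset\Delta_{n_i}$, $i\in\N$, in which every horn occurs infinitely often. Put $f^{(0)}=f$. Given $f^{(i)}\colon X^{(i)}\to Y$, choose $B^{(i)}\to M_{\Lambda^{(i)}}(f^{(i)})$ in $\cR$ with $B^{(i)}$ projective. Put
\[ X^{(i+1)}:=X^{(i)}\amalg_{\Lambda^{(i)}\otimes B^{(i)}}\bigl(\Delta_{n_i}\otimes B^{(i)}\bigr), \]
with the induced morphism $f^{(i+1)}$ to $Y$.

In degree $m$ this adds finitely many summands $B^{(i)}$ to $X^{(i)}_m$. As a horn is non-empty, there is a morphism $B^{(i)}\to X_m^{(i)}$. So the sequence is degree-wise a split chain. By Lemma~\ref{HORN} it consists of global equivalences. Let $j\colon X\to X^{(\infty)}$ and $p\colon X^{(\infty)}\to Y$ be obtained by passing to the colimit. Then $j\in\Tcof_\cS$ by construction.

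It remains to lift a given morphism $u\colon P\to M_\Lambda(p)$ to $X^{(\infty)}_n$, where $P\in\cP$ and $\Lambda\subset\Delta_n$ is a horn. The faces of $\Lambda$ give finitely many morphisms $P\to X^{(\infty)}_{n-1}$. The intersection of the corresponding sieves \eqref{SIEVE} is covering, so it contains a split family $Q_l\to P$.

Fix $l$. Since $X^{(i)}\to X^{(\infty)}$ is degree-wise a monomorphism, $u|_{Q_l}$ comes from a morphism $u_l\colon Q_l\to M_\Lambda(f^{(i)})$ for all large $i$. Choose such an $i$ with $\Lambda^{(i)}=\Lambda$. There is also a morphism
\[ P\to X^{(\infty)}_0\to X^{(i)}_0\to X^{(i)}_n\to M_\Lambda(f^{(i)}), \]
composed of a vertex of $u$, a retraction, the degeneracy and the canonical morphism. Hence $u_l$ extends to $P\amalg Q_l$, which is projective by (S1). It follows that $u_l$ lifts to $B^{(i)}$. The composite $Q_l\to B^{(i)}\to X^{(\infty)}_n$ then lifts $u|_{Q_l}$.

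Finally, the resulting morphism $P\to\coprod_lQ_l\to X^{(\infty)}_n$ lifts $u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{MAIN}, first part]
The pairs $(\Cof_\cS,\Tfib_\cS)$ and $(\Tcof_\cS,\Fib_\cS)$ are weak factorization systems by Lemma~\ref{REEDY} and Proposition~\ref{FACTOR}. In view of Lemmas~\ref{SM7} and~\ref{LEMMAW}, we only need to show $\Tcof_\cS=\Cof_\cS\cap\cW_\cS$.

Write $f=pj$ as in Proposition~\ref{FACTOR}, so that $j\in\cW_\cS$ by Lemma~\ref{CHAIN}. If $f\in\Tcof_\cS$, then $f$ lifts against $p$. Thus it is a retract of $j$ and lies in $\cW_\cS$. If $f\in\Cof_\cS\cap\cW_\cS$, then $p\in\Fib_\cS\cap\cW_\cS=\Tfib_\cS$. Again $f$ is a retract of $j$, and so it lies in $\Tcof_\cS$.
\end{proof}

\begin{BEM}
If the generators $P\in\cP$ are $\N$-small, then each $\Map(P,j)$ is a weak equivalence. As $f\in\cW_\cS$ is equivalent to $p\in\Tfib_\cS$, the class $\cW_\cS$ is then detected by the functors $\Map(P,-)$. This is the description in \cite{Qui67,Hor21}.
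\end{BEM}

The statement on diagrams is a special case of a transfer principle.

\begin{PROP}\label{TRANSFER}
Let $(\cS,\cL,\cR)$ be as in Theorem~\ref{MAIN}, and let $\cS'$ be a category with finite limits and all coproducts. Let $U_i\colon\cS'\to\cS$ be a set of functors with left adjoints $F_i$. Then $\cR':=\bigcap_iU_i^{-1}\cR$ is the right class of a weak factorization system.

Suppose that each $U_i$ sends the split chains of this system to split chains and preserves their colimits. Then the system is generated by piecewise small objects. In the resulting model category, $f$ is a fibration (resp.\ a weak equivalence) if and only if all $U_if$ are.
\end{PROP}
\begin{proof}
The class $\cR'$ is defined by the objects $F_iP$ with $P\in\cP$, or equally with $P$ any projective. Given $X\in\cS'$, choose $P_i\to U_iX$ in $\cR$ with $P_i$ projective. Then $\coprod_iF_iP_i\to X$ is in $\cR'$, so we have a weak factorization system.

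The set $F_i\cQ_P$ satisfies (S1) for $F_iP$, because $F_i$ preserves coproducts and projectives. A morphism $F_iQ\to A_\infty$ corresponds to a morphism from $Q$ to the colimit of the split chain $(U_iA_k)_k$, and $F_i$ preserves split families. This gives (S2).

The $U_i$ preserve finite limits, so they preserve and jointly reflect fibrations and trivial fibrations. Factor $f=pj$ by Proposition~\ref{FACTOR} applied to $\cS'$. Since $\Map(A,U_i-)=\Map(F_iA,-)$, the $U_i$ preserve global equivalences. Hence $U_ij\in\cW_\cS$ by Lemma~\ref{CHAIN}. Therefore
\[ f\in\cW_{\cS'}\iff p\in\Tfib_{\cS'}\iff\text{all }U_ip\in\Tfib_\cS\iff\text{all }U_if\in\cW_\cS. \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{MAIN}, second part]
Take $\cS'=\cS^I$ and let the $U_i$ be the evaluations, with left adjoints $F_iA=\Hom_I(i,-)\cdot A$. A projective of $\cS^I$ is a retract of some $\coprod_iF_iP_i$, so it is point-wise projective. As coproducts are computed point-wise, Proposition~\ref{TRANSFER} applies.
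\end{proof}

\begin{BEISPIEL}
Let $\cS$ be cocomplete, Cartesian closed and countably extensive, for instance $k$-spaces or a Grothendieck topos, and equip it with the split system. Let $\cS'$ be the category of algebras over an operad $O$ in $(\cS,\times)$. The forgetful functor $U$ preserves filtered colimits, and
\[ U(A\amalg FB)=\coprod_{n\ge0}O_A(n)\times_{\Sigma_n}B^n,\qquad O_A(0)=UA, \]
where $O_A$ is the enveloping operad \cite[\S1]{BM09}. Projective algebras are retracts of free ones, and coproduct injections in $\cS$ are closed under retracts \cite[\S3]{Hor21}. So $U$ preserves split chains.

Hence simplicial $O$-algebras form a right proper simplicial model category, with fibrations and weak equivalences created in the effective model structure. This covers pointed objects, monoids and commutative monoids in $\cS$.
\end{BEISPIEL}

\section{A converse and two counterexamples}

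\begin{PAR}\label{TOOLS}
In this section $(\cL,\cR)$ is of projective type. Call $f\colon X\to Y$ in $\sS$ {\bf Cartesian} if its naturality square for every simplicial operator is a pull-back. Then a simplex of $\Map(A,Y)$ has a unique lift through any given lift of one of its vertices. All maximal faces of $\Lambda_{n,k}$ contain the vertex $k$, so horns lift uniquely, and $f\in\Fib_\cS$.

If a Cartesian $f$ is in $\Tfib_\cS$, then $\Hom(P,f_0)$ is \emph{bijective} for every projective $P$. Indeed, it is surjective, and two vertices with the same image are joined by an edge over a degenerate edge. By uniqueness of lifts that edge is degenerate.

Let $H$ be the half-line: the simplicial set with vertex set $\N$, one edge $n\to n+1$ for each $n$, and no other non-degenerate simplices. Each simplicial operator $H_m\to H_n$ has fibres of bounded finite size.

Suppose that $(\cL,\cR)$ lifts to a model category structure. Its trivial cofibrations are $\Tcof_\cS$, and its trivial fibrations are $\Tfib_\cS$ by Lemma~\ref{REEDY}. Two facts follow.
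\begin{enumerate}
\item[(a)] For projective $Z$, the projection $\nabla\colon H\otimes Z\to Z$ is a weak equivalence. Indeed, $\{0\}\to H$ is anodyne, so the corresponding section is in $\Tcof_\cS$.
\item[(b)] If a weak equivalence $Z\to Y$ factors through a fibration $X\to Y$, then $X_0\to Y_0$ is in $\cR$. Indeed, write it as a trivial cofibration followed by a trivial fibration $Y'\to Y$. By lifting, the latter also factors through $X$, and $Y'_0\to Y_0$ is in $\cR$.
\end{enumerate}
\end{PAR}

\begin{SATZ}\label{CONVERSE}
Let $\cS$ be a finitely extensive category with finite limits and countable coproducts. For a weak factorization system of projective type on $\cS$, the following are equivalent:
\begin{enumerate}
\item It lifts to a right proper model category structure.
\item Every projective object is piecewise small.
\item It is generated by piecewise small objects.
\end{enumerate}
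For the split system these conditions hold if and only if $\cS$ is countably extensive.
\end{SATZ}
\begin{proof}
Clearly 2.\ implies 3., and 3.\ implies 1.\ by Theorem~\ref{MAIN}. Assume 1. Choose $T\to1$ in $\cR$ with $T$ projective, so that every projective object maps to $T$.

\emph{Step 1. For projective $P$ and $Z$ and any $t\colon Z\to T$, the functor $\Hom(P,-)$ sends}
\[ c_t=(\nabla,\N\cdot t)\colon\N\cdot Z\to Z\times_T(\N\cdot T) \]
\emph{to a bijection.}

The morphism $c_t$ is the degree $0$ part of $c\colon H\otimes Z\to Z\times_T(H\otimes T)$. As a morphism of constant objects, $t$ is Cartesian and thus a fibration. Right properness, (a) and 2-out-of-3 show that $c$ is a weak equivalence.

For any simplicial operator $\theta\colon H_m\to H_n$, the set $H_m$ is a finite disjoint union of subsets $J$ on which $\theta$ is injective. By finite extensivity, the pull-back of $H_n\cdot t$ along the summand $J\cdot T\to H_n\cdot T$ is $J\cdot t$. Summing over the finitely many $J$ shows that $H\otimes t$ is Cartesian. The projection $Z\times_T(H\otimes T)\to H\otimes T$ is Cartesian too, hence so is $c$. Thus $c$ is a Cartesian trivial fibration, and \ref{TOOLS} gives the claim.

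\emph{Step 2. Let $P$ be projective, let $u\colon P\to\N\cdot T$ be a morphism, and let $P_n$ be the preimage of the $n$-th summand. Then $(P_n\to P)_n$ is a split family.}

Put $t=\nabla u\colon P\to T$. By Step 1 there is $\sigma\colon P\to\N\cdot P$ with $\nabla\sigma=\id$ and $(\N\cdot t)\sigma=u$. Let $\delta\colon\N\cdot T\to\N\cdot(\N\cdot T)$ be the inclusion of the summands indexed by the diagonal of $\N\times\N$. Apply Step 1 to $\nabla\colon\N\cdot T\to T$. Since
\[ c_\nabla\circ(\N\cdot u)\circ\sigma=(u,u)=c_\nabla\circ\delta\circ u, \]
we get $(\N\cdot u)\sigma=\delta u$.

Write $P=P_n\amalg P_n'$. Then $\N\cdot P=(\coprod_nP_n)\amalg(\coprod_nP'_n)$. The morphism $\N\cdot u$ sends the first part to the diagonal summand and the second part to its complement. By finite extensivity $\sigma$ factors through $\coprod_nP_n$, and this is the required section.

\emph{Step 3. Every projective $P$ is piecewise small.}

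Let $\cQ$ consist of the summands of $P$. Property (S1) holds as in Proposition~\ref{EXAMPLES}. For (S2), let $P=Q\amalg Q'$, and let $v\colon Q\to A_0\amalg\coprod_{n\ge1}B_n$ be given with all $B_n$ projective. Let $Q_0$, $Q_+$ and $Q_n$ ($n\geq1$) be the preimages of $A_0$, of $\coprod_{n\ge1} B_n$ and of $B_n$.

Choose morphisms $B_n\to T$ and $P\to T$. Define $u\colon P\to\N\cdot T$ on $Q_+$ as $v$ followed by $\coprod_{n\ge1}B_n\to\coprod_{n\ge1}T$. On $Q_0\amalg Q'$, use the chosen morphism from $P$ to the $0$-th summand. Step 2 says that
\[ \Bigl(\coprod_{n\ge0}Q_n\Bigr)\amalg Q'\to Q\amalg Q' \]
has a section. Pulling back to $Q$ shows that $(Q_n\to Q)_{n\ge0}$ is a split family. This proves 2.

Finally consider the split system. If $\cS$ is countably extensive, Corollary~\ref{KOREXT} applies. Conversely assume 1., and take $T=1$. Given $Z\to\coprod_nA_n$, let $Z_n$ be the preimage of $A_n$. It is also the preimage of the $n$-th summand of $\N\cdot1$. By Step 2, $\pi\colon\coprod_nZ_n\to Z$ has a section $\sigma$.

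By finite extensivity, $\pi^{-1}(Z_n)$ is the $n$-th summand. So $\sigma|_{Z_n}$ factors through this summand, and it is the coproduct injection because $Z_n\to Z$ is a monomorphism. Therefore $\sigma\pi=\id$. Thus countable coproducts are stable under pull-back. They are disjoint by finite extensivity.
\end{proof}

Outside the finitely extensive case, neither local presentability nor exactness of filtered colimits can replace the hypothesis of Theorem~\ref{MAIN}.

\begin{PROP}\label{COUNTER}
\begin{enumerate}
\item Let $\cS$ be the locally $\aleph_1$-presentable category of posets with all countable joins, and maps preserving them. Neither the split system, nor the system whose right class consists of the surjections, lifts to a model category structure. The same is true for compact Hausdorff spaces.
\item Let $\cS$ be the locally finitely presentable category of join-semilattices with $0$. The split system does not lift to a right proper model category structure.
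\end{enumerate}
\end{PROP}
\begin{proof}
In both categories of posets let $P=\{0<1\}$ be the free object on one generator.

1.\ Put $Y=H\otimes P$. Then $Y_m$ is the power set of $H_m$, and simplicial operators act by direct image. Let $X_m\subset Y_m$ consist of the subsets which are empty or infinite. The operators of $H$ have finite fibres, so $X\to Y$ is the inclusion of a simplicial subobject and is Cartesian.

The element $H_0\in X_0$ defines a morphism $P\to X\to Y$ which is a section of $\nabla$. If the system lifted, this would be a weak equivalence by (a). By (b), $X_0\to Y_0$ would then be surjective, which it is not.

For compact Hausdorff spaces take for $P$ the point, so that $Y_m=\beta H_m$. The same argument applies to $X_m=\beta H_m\setminus H_m$ and any point of $X_0$.

2.\ Let $Z$ be the semilattice of finite-dimensional subspaces of a vector space with basis $e_0,e_1,\dots$ Map it to $P$ by sending the non-zero subspaces to $1$, and put $Y=Z\times_P(H\otimes P)$. Thus $Y_m$ consists of the pairs $(V,S)$ with $V\in Z$ and $S\subset H_m$ finite, such that $V=0$ if and only if $S=\emptyset$. Suppose the system lifts to a right proper structure. By (a), $Y\to Z$ is a weak equivalence. Hence so is its section $s$ given by $V\mapsto(V,\{0\})$ for $V\ne0$.

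Let $U$ be the set of pairs $(V_\bullet,S)$ such that
\begin{itemize}
\item $V_0\supset V_1\supset\cdots$ is a sequence in $Z$ which is eventually zero,
\item $(V_0,S)\in Y_0$, and $V_i\neq0$ for all $i\in S$.
\end{itemize}
This is a semilattice under component-wise joins, with a morphism $U\to Y_0$. Define a simplicial object by $X_m=Y_m\times_{Y_0^{m+1}}U^{m+1}$, with projection $p\colon X\to Y$.

We claim that $p\in\Fib_\cS$. For $n\ge2$ a horn contains all vertices of $\Delta_n$, so $X_n\to M_{\Lambda_{n,k}}(p)$ is an isomorphism. For $n=1$ we are given an edge of $Y$ with end points $(V_0,S)$ and $(V_0,S')$, in either order, and a lift $(V_\bullet,S)$ of the first. Lift the second to $((V_0,V_0,V_1,\dots),S')$. This lies in $U$, because each element of $S'$ exceeds some element of $S$ by at most $1$. The assignment preserves finite joins, so it is a section in $\cS$.

The morphism $s$ lifts to $X$ by using the sequence $(V,0,0,\dots)$. By (b), $U\to Y_0$ has a section. Compose it with the morphism $Z\to Y_0$, $V\mapsto(V,\supp V)$, where $\supp V$ is the set of coordinates not vanishing on $V$. The components are endomorphisms $\varphi_i$ of $Z$ such that $\varphi_i(V)\subset V$, such that $\varphi_i(V)\ne0$ for $i\in\supp V$, and such that $\varphi_i(V)=0$ for $i$ large depending on $V$.

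Choose $i>0$ with $\varphi_i\langle e_0\rangle=0$. From $\langle e_0\rangle+\langle e_i\rangle=\langle e_0\rangle+\langle e_0+e_i\rangle$ we get
\[ \varphi_i\langle e_i\rangle=\varphi_i\langle e_0+e_i\rangle\subset\langle e_i\rangle\cap\langle e_0+e_i\rangle=0 . \]
This contradicts $i\in\supp\langle e_i\rangle$.
\end{proof}

In the first example the system of surjections is generated by a single $\aleph_1$-presentable object. So in Quillen's theorem and its variants, $\N$-smallness cannot be weakened to $\kappa$-smallness for uncountable $\kappa$.

\section{The split-projective model category of a locally presentable category}

A weak factorization system on a locally presentable category is {\bf accessible} if it has a functorial factorization given by an accessible functor. The split system is always accessible, via $X\to X\amalg Y\to Y$.

\begin{SATZ}\label{PRESENTABLE}
Let $\cS$ be a locally presentable category. Let $(\cL,\cR)$ be the split system or, more generally, any accessible weak factorization system for which all objects are projective. Then $\sS$ has a left proper simplicial model category structure with the following properties:
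\begin{enumerate}
\item The cofibrations are $\Cof_\cS$ and the trivial fibrations are $\Tfib_\cS$.
\item The fibrant objects are the Kan objects. Every fibration is in $\Fib_\cS$, and the converse holds for morphisms with fibrant target.
\item The weak equivalences are the class $\cW_\Phi$ of \ref{PHI} below.
\end{enumerate}
For every small category $I$, there is a model category structure on $(\sS)^I$ with point-wise fibrations and weak equivalences.
\end{SATZ}

By Proposition~\ref{COUNTER}, 1., the restriction on the target in 2.\ cannot be removed. A model category structure is determined by its cofibrations and fibrant objects. So when Theorem~\ref{MAIN} applies as well, the two structures agree and are proper.

We keep the assumptions of the theorem for the rest of the section and begin with the factorizations.

\begin{PAR}\label{QUOTED}
Two results on locally presentable categories will be used.
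\begin{enumerate}
\item[(F1)] \cite[Theorem 2.6]{GKR20}. The preimage of the right class of an accessible weak factorization system, under a right adjoint between locally presentable categories, is the right class of an accessible weak factorization system.
\item[(F2)] \cite[Theorem 4.1]{Hen23} (left saturation). Let $(\Cof,\Tfib)$ and $(\Tcof,\Fib)$ be accessible weak factorization systems with $\Tcof\subset\Cof$. Let $\Acof$ be the class of morphisms in $\Cof$ which lift against all morphisms in $\Fib$ between fibrant objects. Then $\Acof$ is the left class of an accessible weak factorization system.
\end{enumerate}
\end{PAR}

\begin{LEMMA}\label{ACCESSIBLE}
The pairs $(\Cof_\cS,\Tfib_\cS)$ and $(\Tcof_\cS,\Fib_\cS)$ are accessible weak factorization systems.
\end{LEMMA}
\begin{proof}
Consider morphisms $(A\to A')\to(B\to B')$ in the arrow category of $\cS$. Let the left class consist of those for which $A\to B$ is in $\cL$ and $A'\to B'$ is invertible. Let the right class consist of those for which $A\to A'\times_{B'}B$ is in $\cR$. The lifting property and closure under retracts are immediate. Factoring $A\to A'\times_{B'}B$ in $(\cL,\cR)$ gives an accessible functorial factorization.

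Apply (F1) to the functor $X\mapsto(X_n\to X(\Lambda_{n,k}))_{n,k}$ from $\sS$ to a product of copies of the arrow category. It is accessible and preserves limits, so it is a right adjoint. The preimage of the right class is $\Fib_\cS$. For $\Tfib_\cS$, use the $\partial\Delta_n$ instead.
\end{proof}

By (F2) we obtain an accessible weak factorization system $(\Acof_\cS,\Fib'_\cS)$. The task is to identify $\Acof_\cS$ with the trivial cofibrations for a suitable class of weak equivalences.

\begin{PAR}\label{PHI}
Let $\Phi X$ be obtained from $X$ by forgetting the degeneracies and adjoining them freely:
\[ (\Phi X)_n=\coprod_{[n]\twoheadrightarrow[m]}X_m . \]
The functor $\Phi$ is a restriction followed by a left Kan extension. Hence it has a right adjoint and comes with a counit $\epsilon\colon\Phi X\to X$. On simplicial sets, $\Phi$ preserves injections and $\epsilon$ is a weak equivalence \cite[\S2]{RS71}. For $A\in\cS$ we have $\Phi(K\otimes A)=(\Phi K)\otimes A$.

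Define $\cW_\Phi$ as the class of those $f$ for which $\Map(\Phi f,Z)$ is a weak equivalence for every Kan object $Z$. It satisfies 2-out-of-6 and is closed under retracts.
\end{PAR}

\begin{LEMMA}\label{LEMMAPHI}
\begin{enumerate}
\item Every $\Phi X$ is cofibrant, and $\Phi$ preserves $\Cof_\cS$ and $\Tcof_\cS$. In particular $\Tcof_\cS\subset\cW_\Phi$.
\item Every $\epsilon\colon\Phi X\to X$ is in $\cW_\Phi$. A morphism simplicially homotopic to one in $\cW_\Phi$ is in $\cW_\Phi$.
\item $\Tfib_\cS\subset\cW_\Phi$.
\item If $X$ is cofibrant and $Z$ is a Kan object, then $\Map(X,Z)\to\Map(\Phi X,Z)$ is a weak equivalence.
\end{enumerate}
\end{LEMMA}
\begin{proof}
1.\ The $n$-th latching morphism of $\Phi X$ is a coproduct injection with complement $X_n$. It lies in $\cL$ because all objects are projective.

Next, $\Fib_\cS$ is defined by lifting against the morphisms $k\boxplus\lambda$, with $k$ a horn inclusion and $\lambda\in\cL$. We have $\Phi(k\boxplus\lambda)=(\Phi k)\boxplus\lambda$, and this is in $\Tcof_\cS$ because $\Phi k$ is anodyne. So the right adjoint of $\Phi$ preserves $\Fib_\cS$, which means that $\Phi$ preserves $\Tcof_\cS$. The argument for $\Cof_\cS$ is the same, with boundary inclusions. The last assertion follows from Lemma~\ref{SM7}.

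2.\ For a cosimplicial simplicial set $C$ put $C\star X:=\int^{[n]}C^n\otimes X_n$. Let $\Delta_\bullet$ be the standard cosimplicial simplicial set. Then
\[ \Delta_\bullet\star X=X,\qquad(\Delta_1\times\Delta_\bullet)\star X=\Delta_1\otimes X,\qquad\Phi(C\star X)=(\Phi C)\star X . \]
Moreover
\begin{equation}\label{WEIGHT}
\Map(C\star X,Z)=\Map_\Delta(C,E),\qquad E^n:=\Map(X_n,Z),
\end{equation}
where $\Map_\Delta$ is the mapping space of cosimplicial simplicial sets. If $Z$ is a Kan object, then each $E^n$ is a Kan complex, since $X_n$ is projective. So $E$ is fibrant in the projective model structure on cosimplicial simplicial sets.

Call $C$ \emph{free} if, for each $m$, the cosimplicial set $C_m$ of its $m$-simplices is a coproduct of functors $\Hom_\Delta([k],-)$. The objects $\Delta_\bullet$, $\Delta_1\times\Delta_\bullet$ and $\Phi\Delta_\bullet$ are free. The skeleta of $\Phi C$ arise by successive push-outs of the maps $\partial\Delta_m\times C_m\to\Delta_m\times C_m$. Hence $\Phi C$ is projectively cofibrant whenever $C$ is free.

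By \eqref{WEIGHT}, an object-wise weak equivalence $C\to C'$ of free objects therefore induces a morphism $C\star X\to C'\star X$ in $\cW_\Phi$. Thus $\epsilon$ and the projection $\Delta_1\otimes X\to X$ are in $\cW_\Phi$. So are both end point inclusions $X\to\Delta_1\otimes X$, and the claim on homotopies follows by 2-out-of-3.

3.\ Let $p\colon X\to Y$ be in $\Tfib_\cS$. As $\Phi Y$ is cofibrant, there is $s\colon\Phi Y\to X$ with $ps=\epsilon_Y$. The morphisms $s\circ\Phi p$ and $\epsilon_X$ have the same image under the trivial Kan fibration $\Map(\Phi X,p)$, so they are simplicially homotopic. By 2., both $ps$ and $s\circ\Phi p$ are in $\cW_\Phi$. By 2-out-of-6, so is $p$.

4.\ The matching maps of $E$ in \eqref{WEIGHT} are $\Map(X_n,Z)\to\Map(L_nX,Z)$. They are Kan fibrations, since the latching morphisms $L_nX\to X_n$ are in $\cL$. So $E$ is Reedy fibrant. The map $\Phi\Delta_\bullet\to\Delta_\bullet$ is an object-wise weak equivalence between Reedy cofibrant objects. Hence $\Map_\Delta(-,E)$ sends it to a weak equivalence.
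\end{proof}

\begin{LEMMA}\label{KANW}
A morphism $p\colon X\to Y$ in $\Fib_\cS\cap\cW_\Phi$ between Kan objects is in $\Tfib_\cS$.
\end{LEMMA}
\begin{proof}
Choose $X'\to X$ and $Y'\to Y$ in $\Tfib_\cS$ with cofibrant sources, and lift $p$ to $p'\colon X'\to Y'$. By Lemma~\ref{LEMMAPHI}, 3.\ and 4., the map $\Map(p',Z)$ is a weak equivalence for all Kan objects $Z$. These include $X'$ and $Y'$. By Yoneda's lemma, $p'$ is invertible in the category with morphism sets $\pi_0\Map(-,-)$, and so it is a global equivalence.

Since all objects of $\cS$ are projective, $X'\to X$ and $Y'\to Y$ are global equivalences too. Hence $\Map(A,p)$ is a trivial Kan fibration for all $A\in\cS$.

Now let $\lambda\colon A\to B$ be in $\cL$. The map $\Map(B,p)$ is the composite of the Kan fibration $\boxdot\Map(\lambda,p)$ with a pull-back of $\Map(A,p)$. By 2-out-of-3, $\boxdot\Map(\lambda,p)$ is trivial.
\end{proof}

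\begin{PROP}\label{ACOF}
$\Acof_\cS=\Cof_\cS\cap\cW_\Phi$.
\end{PROP}
\begin{proof}
Let $i\colon A\to B$ be in $\Acof_\cS$. Choose $a\colon A\to A'$ and $b\colon B\to B'$ in $\Tcof_\cS$ with $A'$ and $B'$ Kan objects. Lifting gives $r\colon B\to A'$ with $ri=a$, and $s\colon A'\to B'$ with $sa=bi$. Then $sri=bi$. Lifting $i$ against $(B')^{\Delta_1}\to B'\times B'$ gives a homotopy between $sr$ and $b$. By Lemma~\ref{LEMMAPHI}, both $ri$ and $sr$ are in $\cW_\Phi$. By 2-out-of-6, so is $i$.

Conversely let $i\colon A\to B$ be in $\Cof_\cS\cap\cW_\Phi$. Consider a lifting problem for $i$ against a morphism $X\to Y$ in $\Fib_\cS$ between Kan objects. Use $(\Tcof_\cS,\Fib_\cS)$ to factor first $B\to B'\to Y$ and then $A\to A'\to X\times_YB'$. The morphism $A'\to B'$ is in $\Fib_\cS$, and its source and target are Kan objects. It is in $\cW_\Phi$ by 2-out-of-3, hence in $\Tfib_\cS$ by Lemma~\ref{KANW}. So there is a morphism $B\to A'$ under $A$ and over $B'$. Its composite with $A'\to X$ solves the lifting problem.
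\end{proof}

\begin{proof}[Proof of Theorem~\ref{PRESENTABLE}]
By Proposition~\ref{ACOF} we have weak factorization systems $(\Cof_\cS,\Tfib_\cS)$ and $(\Cof_\cS\cap\cW_\Phi,\Fib'_\cS)$. Lemma~\ref{LEMMAPHI}, 3.\ gives $\Tfib_\cS\subset\Fib'_\cS\cap\cW_\Phi$. Conversely, factor $p\in\Fib'_\cS\cap\cW_\Phi$ as $qi$ with $i\in\Cof_\cS$ and $q\in\Tfib_\cS$. Then $i\in\cW_\Phi$, so $p$ is a retract of $q$. Hence $(\Cof_\cS,\Fib'_\cS,\cW_\Phi)$ is a model category structure. Assertion 2.\ follows from the inclusion $\Tcof_\cS\subset\Acof_\cS$ and the definition of $\Acof_\cS$.

To see that it is simplicial, let $k$ be an inclusion of finite simplicial sets and let $i\in\Cof_\cS$. By Lemma~\ref{SM7}, $k\boxplus i$ is in $\Cof_\cS$, and it is in $\Tcof_\cS$ if $k$ is anodyne. The same lemma shows that $p\mapsto p^k$ preserves the class of morphisms in $\Fib_\cS$ between Kan objects. So $k\boxplus i\in\Acof_\cS$ whenever $i\in\Acof_\cS$.

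For a Kan object $Z$, the functor $\Map(\Phi-,Z)$ turns push-outs into pull-backs. By Lemmas~\ref{LEMMAPHI} and~\ref{SM7} it turns cofibrations into Kan fibrations. Left properness thus follows from the right properness of simplicial sets.

Finally let $I$ be a small category. By (F1), the point-wise fibrations and the point-wise trivial fibrations are right classes of weak factorization systems on $(\sS)^I$. The right adjoint of an evaluation functor is given point-wise by products, so it sends fibrations to point-wise fibrations. Hence a morphism which lifts against all point-wise fibrations is point-wise a trivial cofibration. This is the acyclicity condition, and the retract argument gives the model category structure (cf.\ \cite[Proposition 2.3]{GKR20}).
\end{proof}

\begin{thebibliography}{99}

\bibitem{BM09} C.~Berger and I.~Moerdijk. On the derived category of an algebra over an operad. \emph{Georgian Math. J.} 16 (2009), 13--28.

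\bibitem{CH02} J.~D. Christensen and M.~Hovey. Quillen model structures for relative homological algebra. \emph{Math. Proc. Cambridge Philos. Soc.} 133 (2002), 261--293.

\bibitem{Cis02} D.-C. Cisinski. Th\'eories homotopiques dans les topos. \emph{J. Pure Appl. Algebra} 174 (2002), 43--82.

\bibitem{CC17} G.~Corob Cook. Homotopical algebra in categories with enough projectives. arXiv:1703.00569.

\bibitem{Dug01} D.~Dugger. Replacing model categories with simplicial ones. \emph{Trans. Amer. Math. Soc.} 353 (2001), 5003--5027.

\bibitem{DI04} D.~Dugger and D.~C. Isaksen. Weak equivalences of simplicial presheaves. \emph{Contemp. Math.} 346 (2004), 97--113.

\bibitem{GHSS22} N.~Gambino, S.~Henry, C.~Sattler and K.~Szumi\l{}o. The effective model structure and $\infty$-groupoid objects. \emph{Forum Math. Sigma} 10 (2022), e34.

\bibitem{GKR20} R.~Garner, M.~K\c{e}dziorek and E.~Riehl. Lifting accessible model structures. \emph{J. Topol.} 13 (2020), 59--76.

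\bibitem{GJ99} P.~G. Goerss and J.~F. Jardine. \emph{Simplicial homotopy theory}. Progress in Mathematics 174, Birkh\"auser, 1999.

\bibitem{Hen23} S.~Henry. Combinatorial and accessible weak model categories. \emph{J. Pure Appl. Algebra} 227 (2023). arXiv:2005.02360.

\bibitem{Hor21} F.~H\"ormann. Model category structures on simplicial objects. arXiv:2103.01156.

\bibitem{Jar15} J.~F. Jardine. \emph{Local homotopy theory}. Springer Monographs in Mathematics, Springer, 2015.

\bibitem{Qui67} D.~G. Quillen. \emph{Homotopical algebra}. Lecture Notes in Mathematics 43, Springer, 1967.

\bibitem{RS71} C.~P. Rourke and B.~J. Sanderson. $\Delta$-sets I: Homotopy theory. \emph{Quart. J. Math. Oxford} 22 (1971), 321--338.

\end{thebibliography}

\end{document}
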